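# A short proof of the one-shot coding theorem for public and private messages over a quantum channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Salek, Anshu, Hsieh, Jain and Fonollosa gave a one-shot achievable region for sending a public and a private message together over a quantum wiretap channel. We prove their theorem, with slightly better parameters, from two elementary lemmas that each take a few lines. The proof needs no position-based decoding, convex splitting, square-root measurement, Hayashi–Nagaoka inequality, gentle measurement lemma or Naimark dilation. An independent appendix treats the companion converse, whose smoothing parameters need a correction.

## 1. The theorem

Hilbert spaces are finite dimensional, alphabets are finite, and logarithms are binary. An *effect* is an operator $0\le T\le 1$. Write

$$\Delta(\rho,\sigma)=\tfrac12\|\rho-\sigma\|_1,\qquad F(\rho,\sigma)=\|\sqrt\rho\sqrt\sigma\|_1,\qquad P=\sqrt{1-F^2}.$$

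Beyond Cauchy–Schwarz and Markov's inequality, the proof uses two textbook facts: for states, $\Delta\le P$, and channels do not increase $P$.

We follow the definitions of [1].

**Codes.** An $(M,L)$ code for a channel $\mathcal N_{A\to BE}$ assigns an input state to each pair $(m,\ell)\in[M]\times[L]$ and specifies a decoding measurement on $B$. Its *error* is the probability of misdecoding a uniformly random pair. Let $\rho_E^{m\ell}$ be Eve's output. The code has *leakage at most $t$* if, **for every** public message $m$, some state $\theta^m$ satisfies

$$\frac1L\sum_\ell\Delta(\rho_E^{m\ell},\theta^m)\le t.$$

**Information quantities.** Fix a distribution $p(x,y)$ and input states $\omega^{xy}$, and put

$$\rho^{xy}_{BE}=\mathcal N(\omega^{xy}),\qquad \rho_{XYBE}=\sum_{x,y}p(x,y)\,|xy\rangle\langle xy|\otimes\rho^{xy}_{BE}.$$

Let $\rho^x$ denote this state conditioned on $X=x$. Define

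$$I_H^\alpha(X;B)=-\log\min\{\operatorname{Tr}T(\rho_X\otimes\rho_B):\ 0\le T\le1,\ \operatorname{Tr}T\rho_{XB}\ge1-\alpha\},$$

$$\tilde I_{\max}^\eta(Y;E)=\log\min\{c:\ \rho'_{YE}\le c\,\rho'_Y\otimes\rho_E\text{ for a state }\rho'\text{ with }P(\rho'_{YE},\rho_{YE})\le\eta\}.$$

Both minima exist by compactness. The theorem in [1] is stated with $\rho'_Y\otimes\rho_E$, while its proof uses $\rho_Y\otimes\rho'_E$. Our proof covers both conventions.

The conditional quantities are

$$I_H^\alpha(Y;B|X)=\max_{p(U)\ge1-\alpha^2}\ \min_{x\in U}I_H^\alpha(Y;B)_{\rho^x},$$

$$\tilde I_{\max}^\eta(Y;E|X)=\min_{p(U)\ge1-\eta^2}\ \max_{x\in U}\tilde I_{\max}^\eta(Y;E)_{\rho^x}.$$

In [1], $U$ is the support of a distribution within purified distance $\alpha$ (or $\eta$) of $p_X$. This is equivalent, because the largest fidelity between $p_X$ and a distribution on $U$ is $\sqrt{p(U)}$.

**Theorem.** *Let $0<\delta<\epsilon<1$ and $0<\delta'<\sqrt{\epsilon'}<1$. Suppose the positive integers $M,L$ satisfy*

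$$\log M\le I_H^{\epsilon-\delta}(X;B)-\log\frac1\delta,$$

$$\log L\le I_H^{\epsilon-\delta}(Y;B|X)-\tilde I_{\max}^{\sqrt{\epsilon'}-\delta'}(Y;E|X)-\log\frac1\delta-2\log\frac1{\delta'}.$$

*Then there is an $(M,L)$ code with leakage at most $2(\epsilon+\sqrt\epsilon)+\sqrt{\epsilon'}$ and error at most*

$$\min\{\,3\epsilon+2\sqrt\epsilon+\sqrt{\epsilon'},\ \ 11\epsilon+3\epsilon'\,\}.$$

This contains the main theorem of [1] (Theorem 2 there) at full strength. That theorem has the same leakage and only the first error bound. It also has the larger penalty $\log(4\epsilon/\delta^2)$ in place of $\log(1/\delta)$ in both rates.

## 2. Previous work and what is new

The proof in [1] builds on Wilde's wiretap code [2]. It starts with shared randomness and analyses two square-root measurements by the Hayashi–Nagaoka inequality. It joins them by the gentle measurement lemma, obtains secrecy from the convex-split lemma, merges the error criteria, and derandomizes. I know of no other published proof of this statement. The related theorem in [3] uses different conditional quantities and conditional versions of the same main tools.

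Simpler tools are known for parts of the argument.

- Cheng [4] replaces the Hayashi–Nagaoka inequality by a trace inequality for the pretty-good measurement. Using that measurement for two successive layers still requires a disturbance estimate.
- Sequential decoding [5] can be analysed by Gao's union bound [6], which has a short fidelity-based proof by O'Donnell and Venkateswaran [7]. General tests are handled by Naimark dilation [8, 9].
- Wilde [10] recently combined Cheng's inequality with a new convex-split bound for the wiretap channel without a public message. His code is selected by bounding the sum of the mean decoding and secrecy errors.

We use an ordinary superposition wiretap codebook [11] and make two simplifications.

1. **One short induction gives the whole decoding bound.** Sen [5, Lemma 2] tracks the distance from a repeatedly projected vector to the initial vector $\psi$, and obtains a square-root error bound. We track the distance to $2\psi$ instead. The same induction then gives Gao's linear bound, directly for arbitrary effects. It needs neither the fidelity argument of [7] (see also [12]) nor a dilation, and one application covers both messages. The inequality is essentially Gao's, but I have not seen this proof before.

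2. **Secrecy holds by construction.** We redraw each inner codebook until it is secret. This gives secrecy for every public message and leaves only one quantity to average. There is no merged criterion or expurgation.

The remaining ingredient is the standard second-moment estimate from privacy amplification and soft covering [13, 14], which we also prove.

## 3. Two lemmas

**Lemma 1.** *Let $S_1,\dots,S_n$ be effects, $V=S_n\cdots S_1$, and $\rho$ a state. Then*

$$1-\operatorname{Tr}V\rho V^\dagger\le4\sum_i\operatorname{Tr}(1-S_i)\rho .$$

*Proof.* By linearity, assume $\rho=|\psi\rangle\langle\psi|$. For an effect $S$ and vectors $f,g$, convexity of $|z|^2$ in each coordinate of an eigenbasis of $S$ gives

$$\|Sf+(1-S)g\|^2\le\langle f,Sf\rangle+\langle g,(1-S)g\rangle .$$

Put $\psi_0=\psi$ and $\psi_i=S_i\psi_{i-1}$. Taking $S=S_i$, $f=2\psi-\psi_{i-1}$ and $g=2\psi$, we get

$$\|2\psi-\psi_i\|^2\le\|2\psi-\psi_{i-1}\|^2+4\langle\psi,(1-S_i)\psi\rangle .$$

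The parallelogram law gives $\|\psi_n\|^2+\|2\psi-\psi_n\|^2\ge2$. Hence

$$1-\|\psi_n\|^2\le\|2\psi-\psi_n\|^2-1\le4\sum_i\langle\psi,(1-S_i)\psi\rangle .\qquad\blacksquare$$

**Lemma 2.** *Let $\rho_{YE}=\sum_yp(y)|y\rangle\langle y|\otimes\rho_y$ satisfy $\tilde I^\eta_{\max}(Y;E)\le\log c$, in either convention. There is a state $\theta$ such that, for independent $y_1,\dots,y_K\sim p$,*

$$\mathbb E\,\Delta\Big(\frac1K\sum_k\rho_{y_k},\ \theta\Big)\le\eta+\frac12\sqrt{\frac cK}.$$

*Proof.* We first unpack the hypothesis. It gives states $\rho'$ and $\sigma$ with $P(\rho',\rho)\le\eta$ and $\rho'_{YE}\le c\,s_Y\otimes\sigma$, where $s_Y$ is $\rho_Y$ or $\rho'_Y$. Taking traces shows $c\ge1$. Dephasing $Y$ preserves these properties, so we may write

$$\rho'_{YE}=\sum_ys(y)|y\rangle\langle y|\otimes\tau_y,\qquad 0\le\tau_y\le c\sigma,$$

taking $\tau_y=\sigma$ when $s(y)=0$. For $y\sim p$ we have

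$$\mathbb E\operatorname{Tr}\tau_y=1,\qquad\mathbb E\,\Delta(\rho_y,\tau_y)\le\eta. \tag{1}$$

Indeed, if $s_Y=\rho_Y$, these say that $\operatorname{Tr}\rho'=1$ and $\Delta(\rho,\rho')\le\eta$. If $s_Y=\rho'_Y$, each $\tau_y$ is a state, and (1) follows from

$$1-\eta^2\le\Big(\sum_y\sqrt{p(y)s(y)}\,F(\rho_y,\tau_y)\Big)^2\le\mathbb E\,F(\rho_y,\tau_y)^2\le1-\mathbb E\,\Delta(\rho_y,\tau_y)^2.$$

Now put $\theta=\mathbb E\tau_y$ and $Z=\frac1K\sum_k(\tau_{y_k}-\theta)$, and work on the support of $\sigma$. Then

$$\mathbb E\|Z\|_1^2\le\mathbb E\|\sigma^{-1/2}Z\|_2^2\le\frac1K\,\mathbb E\|\sigma^{-1/2}\tau_y\|_2^2\le\frac cK\,\mathbb E\operatorname{Tr}\tau_y=\frac cK .$$

The first step is Cauchy–Schwarz with $\|\sigma^{1/2}\|_2=1$. The second is additivity of variance. The third uses $\|\sigma^{-1/2}\tau_y^{1/2}\|_\infty^2\le c$. The triangle inequality and (1) finish the proof. ∎

## 4. Proof of the theorem

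**Parameters.** Put

$$u=\sqrt\epsilon,\quad v=\sqrt{\epsilon'},\quad \alpha=\epsilon-\delta,\quad\eta=v-\delta',\quad t=2u(1+u)+v.$$

Thus $t$ is the required leakage. Write

$$\log a=I_H^\alpha(X;B),\qquad\log b=I_H^\alpha(Y;B|X),\qquad\log c=\tilde I^\eta_{\max}(Y;E|X).$$

Let $K=\lfloor c/\delta'^2\rfloor$. Since $c/\delta'^2\ge1$, we have $K\ge c/(2\delta'^2)$. With the hypotheses on $M$ and $L$, this gives

$$M/a\le\delta,\qquad LK/b\le\delta,\qquad\eta+\tfrac12\sqrt{c/K}\le v. \tag{2}$$

Let $G$ be the intersection of the optimal sets $U$ in the two conditional quantities. Then $p(G^c)\le\alpha^2+\eta^2\le u^4+v^2$.

The diagonal blocks of the optimal hypothesis tests are effects $T_x$ and, for $x\in G$, effects $T_{xy}$, satisfying

$$\mathbb E_x\operatorname{Tr}(1-T_x)\rho_B^x\le\alpha,\qquad\mathbb E_x\operatorname{Tr}T_x\rho_B\le1/a, \tag{3}$$

$$\mathbb E_{y|x}\operatorname{Tr}(1-T_{xy})\rho_B^{xy}\le\alpha,\qquad\mathbb E_{y|x}\operatorname{Tr}T_{xy}\rho_B^x\le1/b. \tag{4}$$

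**Encoding and secrecy.** Draw $x_1,\dots,x_M$ independently from $p_X$.

If $x_m\notin G$, Alice encodes every pair $(m,\ell)$ by the same fixed state. This leaks nothing, and we count it as a decoding error.

If $x_m\in G$, draw a *table* of $LK$ independent symbols $y_{mj}\sim p(\cdot|x_m)$, indexed by $j=(\ell,k)$. To encode $(m,\ell)$, Alice picks $k$ uniformly and sends $\omega^{x_my_{mj}}$.

Apply Lemma 2 to $\rho^{x_m}_{YE}$ and each row $\ell$ of the table. By (2), the leakage $\frac1L\sum_\ell\Delta(\rho_E^{m\ell},\theta^m)$ has mean at most $v$. By Markov's inequality, it is at most $t$ with probability at least $(t-v)/t>0$. *Keeping $x_m$ fixed, redraw the table until this happens.* Every resulting code has leakage at most $t$.

**Decoding.** To *ask* an effect $T$ means to measure with the Kraus operators

$$T\ \ (\text{yes}),\qquad 1-T\ \ (\text{no}),\qquad\sqrt{2T(1-T)}\ \ (\text{abort}).$$

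Their squares sum to $1$, so this is a valid measurement.

Bob asks $T_{x_1},T_{x_2},\dots$ until the first yes, say at $\hat m$. He then asks the effects $T_{x_{\hat m}y_{\hat mj}}$ in a fixed order until the first yes, say at $j=(\hat\ell,\hat k)$. He outputs $(\hat m,\hat\ell)$. If a measurement aborts, a list runs out, or $x_{\hat m}\notin G$, he outputs an arbitrary pair.

**Error.** Suppose that $x_m\in G$ and Alice uses entry $j$. Bob is correct if every answer is no except for a yes at $m$ and a yes at $j$. The Kraus operator of this sequence of answers is a product of effects. By Lemma 1, his error probability is at most $4W_{mj}$, where

$$W_{mj}=\operatorname{Tr}\rho_B^{x_my_{mj}}\Big[(1-T_{x_m})+\sum_{m'\ne m}T_{x_{m'}}+(1-T_{x_my_{mj}})+\sum_{j'\ne j}T_{x_my_{mj'}}\Big].$$

Set $W_{mj}=0$ when $x_m\notin G$.

Without redrawing, independence and (2)–(4) would give

$$\mathbb EW_{mj}\le\alpha+M/a+\alpha+LK/b\le2u^2.$$

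Given $x_1,\dots,x_M$, the variable $W_{mj}$ is nonnegative and depends only on table $m$. Redrawing conditions that table on an event of probability at least $(t-v)/t$. It therefore multiplies the mean of $W_{mj}$ by at most $t/(t-v)$.

Averaging over $m$ and $j$, and using $t-v=2u(1+u)$, we find a code whose error $e$ satisfies

$$e\le p(G^c)+\frac{8u^2t}{t-v}\le u^4+v^2+\frac{4ut}{1+u}. \tag{5}$$

**Constants.** The right side of (5) is at most

$$u^4+v^2+8u^2+4uv\le11\epsilon+3\epsilon'.$$

The other claimed bound is $t+u^2$. It is trivial unless $t+u^2<1$, that is, unless $v<(1+u)(1-3u)$. Multiplying this inequality by $v(1+u)^2\le t$ gives $v^2\le t(1-3u)/(1+u)$. Then (5) yields

$$e\le u^4+t\le3\epsilon+2\sqrt\epsilon+\sqrt{\epsilon'}.\qquad\blacksquare$$

## Appendix: the companion converse

Nothing above depends on this appendix. Define $I_{\max}$ like $\tilde I_{\max}$, but with $\rho_Y\otimes\rho_E$ on the right side. Theorem 3 of [1] asserts that a code with error at most $\epsilon$ and leakage at most $\epsilon'$ satisfies

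$$\log M\le I_H^\epsilon(X;B),\qquad\log L\le I_H^{\alpha}(Y;B|X)-I_{\max}^{\eta}(Y;E|X), \tag{6}$$

with $\alpha=\sqrt\epsilon$ and $\eta=\sqrt{2\epsilon'}$, for some state understood to arise from the channel. With these definitions, those parameters are too small. We prove a corrected version and then give a counterexample to the original.

**Proposition.** *For $\epsilon'<1/4$, (6) holds with $\alpha=\epsilon^{1/3}$ and $\eta=2\sqrt{\epsilon'}$.*

*Proof.* As in [1], let $X$ and $Y$ be the two uniform messages. The test "Bob's estimate of $m$ equals $X$" accepts $\rho_{XB}$ with probability at least $1-\epsilon$, and accepts $\rho_X\otimes\rho_B$ with probability $1/M$. This proves the first bound.

By Markov's inequality, a fraction at least $1-\alpha^2$ of the public messages have conditional error at most $\alpha$. For these messages, the same test for $\ell$ gives $\log L\le I_H^\alpha(Y;B|X)$.

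Finally, secrecy and the triangle inequality give $\Delta(\rho^m_{YE},\rho_Y\otimes\rho^m_E)\le2\epsilon'$ for every $m$. Since $P\le\sqrt{2\Delta}$, it follows that $I^\eta_{\max}(Y;E|X)=0$. ∎

The corrected parameters still vanish with $\epsilon$ and $\epsilon'$, as the asymptotic application requires.

**Counterexample to the original parameters.** Consider the classical channel that gives Bob its input $Z\in[10]$ and gives Eve the bit $E=\mathbf 1[Z=1]$. The identity code has $M=1$, $L=10$, zero error and leakage $\epsilon'=0.1$.

Suppose the original bound held for every $\epsilon>0$. For small $\epsilon$ the two optimal sets $U$ intersect. Conditioning on a common element gives a law $p(y,z)$ with

$$I_H^{\sqrt\epsilon}(Y;Z)\ge\log10+J,\qquad J:=I_{\max}^{\sqrt{0.2}}(Y;E)\ge0.$$

For an optimal test $T$, put $g(z)=\sum_yp(y,z)T(y,z)$ and $h(z)=\sum_yp(y)T(y,z)$. Then $g(z)\le\min\{p(z),h(z)\}$ and $\sum_zg(z)\ge1-\sqrt\epsilon$. Therefore

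$$\frac{(1-\sqrt\epsilon)^2}{10}\le\sum_zg(z)^2\le\sum_zp(z)h(z)\le\frac{2^{-J}}{10}.$$

As $\epsilon\to0$, this forces $J\to0$ and $g(z),p(z),h(z)\to1/10$ for all $z$.

Let $Z'$ be a fresh sample from $p(z|Y)$. Then

$$\Pr(Z'\ne Z)=\sum_{y,z}p(y,z)\big(1-p(z|y)\big)\le\sqrt\epsilon+\sum_z\big(h(z)-g(z)\big)\to0 .$$

Monotonicity of fidelity under $Y\mapsto Z'$ gives

$$\limsup F(\rho_{YE},\rho_Y\otimes\rho_E)^2\le(0.9^{3/2}+0.1^{3/2})^2=0.784.$$

On the other hand, the smoothing state satisfies $\rho'\le2^J\rho_Y\otimes\rho_E$, so $P(\rho',\rho_Y\otimes\rho_E)\to0$. The triangle inequality for $P$ then gives $\liminf F(\rho_{YE},\rho_Y\otimes\rho_E)^2\ge0.8$, a contradiction.
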